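# Equivariant freeness and extended powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill proved that $G$-spectra with free $R$-homology are closed under wedges, restriction, induction, smash products and norms. We extend this list to all genuine extended powers, for mod $p$ Bredon homology and the normed rings under it, provided the stabilizers of the basis cells have Sylow $p$-subgroups of order at most $2$. For Bredon homology this condition is also necessary, for every finite group and every prime. For $G=C_2$ we determine which free $E_V$-algebra functors preserve freeness, and we give an explicit basis for the homology of $\Omega^VS^{V+W}$ whenever $V$ and $W$ have nonzero fixed vectors.

## 1. Introduction

Let $G$ be a finite group and $R$ an $E_\infty$-ring in genuine $G$-spectra. Following Hill [Hi1], a $G$-spectrum $X$ is **$R$-free** if there is an equivalence of $R$-modules $R\wedge X\simeq R\wedge F$, where
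$$F=\bigvee_i G_+\wedge_{K_i}S^{W_i}\tag{1}$$
and $W_i$ is a virtual representation of $K_i\le G$. It is **$R$-projective** if $R\wedge X$ is a retract of such a module.

**Theorem (Hill).** *The $R$-free spectra are closed under coproducts, restriction along homomorphisms, induction and smash products. If $R$ is a $G$-$E_\infty$ ring, they are also closed under norms.*

For a representation $V$ of finite or countable dimension, let $\operatorname{Conf}_k(V)$ be the ordered configuration space, and put
$$D_k^VX=\operatorname{Conf}_k(V)_+\wedge_{\Sigma_k}X^{\wedge k},\qquad \mathbb P^VX=\bigvee_{k\ge0}D^V_kX .$$
Thus $\mathbb P^VX$ is the free $E_V$-algebra on $X$. We omit $V$ when it is a complete universe. Then $D_kX$ is the genuine extended power, $D_kS^0=\Sigma^\infty_+B_G\Sigma_k$, and $\mathbb PX$ is the free $G$-$E_\infty$ ring.

Hill's multiplicative operations are summands of these functors: $X\wedge Y$ splits off $D_2(X\vee Y)$, and $N_K^GX$ splits off $D_{[G:K]}(G_+\wedge_KX)$. We ask when his theorem holds for the whole functors. Some hypothesis on $R$ is needed even for the trivial group, since $B\Sigma_2$ is not $H\mathbb Z$-free. Fix a prime $p$ and let $\mathbf H=H\underline{\mathbb F}_p$. Call $R$ a **mod $p$ normed ring** if it is a $G$-$E_\infty$ ring admitting a map of homotopy ring spectra $\mathbf H\to R$. The basic example is $\mathbf H$ itself.

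### Previous results

For $G=C_2$ and $p=2$ the following were known.

* Hu and Kriz [HK] showed that $B_{C_2}\Sigma_2$ is free. Wilson [W] computed $D_2S^W$ for several families of $W$. The freeness theorem of Kronholm and Hogle–May [HM] also applies to $D_2^VS^W$ for actual finite-dimensional representations.
* Hill [Hi2] treated signed loop spaces, the case where $V$ is the sign representation $\sigma$.
* Behrens and Wilson [BW] found a basis for the homology of $\Omega^\rho S^{\rho+1}$, where $\rho=1+\sigma$. Carrick, Guillou and Petersen [CGP] determined its coaction and studied its $BP_{\mathbb R}$-homology.

For general $G$, Dugger and Hazel [DH] proved freeness for the *ordered* spaces $\operatorname{Conf}_k(V)$ when $V^G\ne0$. In the negative direction, Georgakopoulos [Ge] showed that the cohomology of $B_{C_4}\Sigma_2$ is not flat. Sankar and Wilson [SW] showed that the $C_p$-equivariant dual Steenrod algebra is not free for odd $p$.

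### New results

Call a finite group **small** if its Sylow $p$-subgroups have order at most $2$. For $p=2$ this means that $4$ does not divide its order.

**Theorem A.** *Let $G$ be any finite group, $p$ any prime, and $F$ as in (1).*

1. *Let $R$ be a mod $p$ normed ring, and suppose $R\wedge X\simeq R\wedge F$. If every $K_i$ is small, then $D_kX$ is $R$-free for every $k$. Hence $\mathbb PX$ is $R$-free.*
2. *Suppose $\mathbf H\wedge X\simeq\mathbf H\wedge F$. If $D_pX$ is $\mathbf H$-projective, then every $K_i$ is small.*

*In particular, the $\mathbf H$-free $G$-spectra are closed under extended powers if and only if $G$ is small.*

**Theorem B.** *Let $G=C_2$, $p=2$, and let $V$ be finite-dimensional. If $\dim V\le1$ or $V\supseteq\rho$, then for every mod $2$ normed ring $R$ the $R$-free spectra are closed under all $D_k^V$, and hence under $\mathbb P^V$. For every other $V$, the $\mathbf H$-free spectra are not closed under $D_2^V$.*

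Neither theorem needs a finiteness or connectivity assumption on the spectra.

The third theorem gives a basis. Let $G=C_2$. Take $W=a+b\sigma$ with $a,b\in\mathbb Z$, and $V=r+s\sigma$ with $0\le r,s\le\infty$. Merge the two lists
$$a,\ a+1,\ \dots,\ a+r-1\quad(\text{label }1),\qquad b,\ b+1,\ \dots,\ b+s-1\quad(\text{label }\sigma)$$
into one list $c_0\le c_1\le\cdots$, putting label $1$ first in a tie. Let $L_j\in\{1,\sigma\}$ be the label of $c_j$. Set $V_{-1}=0$, and for $0\le j<\dim V$ set
$$V_j=L_0\oplus\dots\oplus L_j\subseteq V,\qquad W_j=W+L_j\otimes(W+V_{j-1}).$$
Then
$$\dim W_j=2\dim W+j,\qquad \dim W_j^{C_2}=a+c_j.\tag{2}$$

An **index** is a possibly empty sequence $I=(i_1,\dots,i_l)$ with $\dim V>i_1\ge\dots\ge i_l\ge0$. Write $|I|=l$. Define pairs recursively by
$$(W_\emptyset,V_\emptyset)=(W,V),\qquad (W_{(I,j)},V_{(I,j)})=((W_I)_j,(V_I)_j),$$
where the right side is the construction above applied to $(W_I,V_I)$.

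**Theorem C.** *Let $G=C_2$, $p=2$ and $V^{C_2}\neq0$. For every virtual representation $W$ and every $k$,*
$$\mathbf H\wedge D_k^VS^W\simeq\bigvee_{\mathcal S}\mathbf H\wedge S^{\sum_{I\in\mathcal S}W_I},$$
*where $\mathcal S$ runs over the finite sets of indices with $\sum_{I\in\mathcal S}2^{|I|}=k$. The basis consists of the square-free monomials in equivariant lifts of the iterated Dyer–Lashof operations on the generator.*

For a $G$-connected based $G$-CW complex $X$ and $V^G\ne0$, the equivariant Snaith splitting gives $\Sigma^\infty_+\Omega^V\Sigma^VX\simeq\mathbb P^V\Sigma^\infty X$ (see [LMS, VII.5] and [RS]). So Theorems A and B give freeness results for $Q_GX$ and $\Omega^V\Sigma^VX$. Theorem C gives a basis for $\Omega^VS^{V+W}$ for all actual representations $V,W$ with nonzero fixed vectors. With $W=0$, it gives bases for the unordered configuration spaces of $V$ and for all $B_{C_2}\Sigma_k$.

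**Examples.** For $(W,V)=(1,\rho)$, the index consisting of $h$ ones has degree $2^h\rho-\sigma$. Appending $j\ge1$ zeros gives degree $2^{j-1}(2^{h+1}-1)\rho$. This recovers the additive result of [BW].

For $B_{C_2}\Sigma_4$ the basis consists of products $x_ix_j$ with $i<j$ and classes $x_{(j,i)}$ with $j\ge i$. Here $x_j$ has dimension $j$ and fixed dimension $\lfloor j/2\rfloor$. The class $x_{(j,i)}$ has dimension $2j+i$. Its fixed dimension is $j+\lfloor i/2\rfloor$ for even $j$, and $j-1+\lceil i/2\rceil$ for odd $j$.

## 2. Standard inputs

We write $X^e$ for the underlying spectrum, $\Phi^K$ for geometric fixed points, and $H_*$ for ordinary mod $p$ homology. All constructions are derived. See [LMS] and [HHR, Appendices A and B] for foundations.

**(F1) Invariance.** If $R$ is a $G$-$E_\infty$ ring, then $R\wedge D_k^VX$ is the extended power of $R\wedge X$ formed in $R$-modules. So an $R$-module map $R\wedge X\to R\wedge Y$ induces a map $R\wedge D_k^VX\to R\wedge D_k^VY$. This construction preserves equivalences and commutes with restriction to subgroups.

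**(F2) Base change.** If $\mathbf H\to R$ is a map of homotopy rings, then $\mathbf H$-free spectra are $R$-free. Indeed, mutually inverse module maps are given by maps $F\to\mathbf H\wedge X$ and $X\to\mathbf H\wedge F$, and these can be pushed forward.

By (F1) and (F2), it suffices to prove the positive parts of Theorems A and B for $X=F$ and $R=\mathbf H$. From now on "free" means $\mathbf H$-free.

**(F3) Thom spectra.** Put $B_k(M)=\operatorname{Conf}_k(M)/\Sigma_k$. Then $D_k^VS^W$ is the Thom spectrum of the virtual $G$-bundle over $B_k(V)$ associated with $W\otimes\mathbb R^k$. The geometric fixed points of a Thom spectrum are the Thom spectrum of the fixed bundle over the fixed points.

**(F4) Sylow subgroups.** A map of $\mathbf H$-modules is an equivalence if its restriction to a Sylow $p$-subgroup $Q$ is one. Indeed, $[G:Q]$ is a unit, so every module $M$ is a retract of $G/Q_+\wedge M$.

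**(F5) Coefficients** [HK]. For $G=C_2$ and $p=2$,
$$\pi_\star\mathbf H=\mathbb F_2[a_\sigma,u_\sigma]\oplus\mathbb F_2\{\theta a_\sigma^{-i}u_\sigma^{-j}:i,j\ge0\},$$
where $|a_\sigma|=-\sigma$, $|u_\sigma|=1-\sigma$ and $|\theta|=2\sigma-2$. The class $u_\sigma$ restricts to $1$. Also $\pi_*\Phi^{C_2}\mathbf H=\mathbb F_2[v]$ with $|v|=1$, and the map to the Tate spectrum $\mathbf H^{tC_2}$ is localization at $v$.

The last two inputs are nonequivariant, with $p=2$.

**(F6) Cohen's theorem** [C, §§1–3]. Let $Y$ be a wedge of spheres and $2\le d<\infty$. The commutative algebra $H_*\mathbb P^{\mathbb R^d}Y$ has a Browder bracket and operations $Q_j\colon H_m\to H_{2m+j}$ for $0\le j<d$, with these properties.

* $Q_0$ is the square, and $Q_j$ is additive for $j<d-1$.
* The bracket and $\xi=Q_{d-1}$ satisfy the restricted Lie identities. In particular $\xi(x+y)=\xi x+\xi y+[x,y]$ and $[\xi x,y]=[x,[x,y]]$.
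* The restricted Lie algebra $\mathfrak L$ generated by $H_*Y$ is free.
* For any homogeneous basis $\mathcal B$ of $\mathfrak L$, the algebra is polynomial on the classes $Q_I\lambda=Q_{i_l}\cdots Q_{i_1}\lambda$, with $\lambda\in\mathcal B$, $l\ge0$ and $d-2\ge i_1\ge\dots\ge i_l\ge1$.

The Thom isomorphism reduces spheres of arbitrary dimension to those of positive dimension.

In particular, for a single sphere with generator $x$, the square-free monomials in the $Q_Ix$ with $d>i_1\ge\dots\ge i_l\ge0$ form a basis. This also holds for $d=1$, where the algebra is $\mathbb F_2[x]$.

Let $z$ record the **weight** $k$ of the summand $D_k^V$, and let $t$ record degree. Define
$$\Theta_d(m;z)=\prod_{l\ge0}\ \prod_{d>i_1\ge\dots\ge i_l\ge0}\left(1+z^{2^l}t^{\,2^lm+2^{l-1}i_1+\dots+i_l}\right).$$
Then $\Theta_0(m;z)=1+zt^m$ and $\Theta_d(m;zt^n)=\Theta_d(m+n;z)$. Separating the sequences with $i_1=d$ gives
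$$\Theta_{d+1}(m;z)=\Theta_d(m;z)\,\Theta_{d+1}(2m+d;z^2).\tag{3}$$

**(F7) The Bödigheimer–Cohen–Taylor theorem** [BCT]. Let $M$ be the interior of a compact smooth $d$-manifold, with mod $2$ Betti numbers $\beta_i$. Then
$$\sum_{k,m}\dim H_m(B_kM)\,z^kt^m=\prod_i\Theta_{d-i}(i;z)^{\beta_i}.$$

## 3. Recognizing free $C_2$-spectra

In Sections 3–5 we take $G=C_2$ and $p=2$, and write $\Phi=\Phi^{C_2}$. The idea of the first lemma comes from Sankar–Wilson [SW].

**Lemma 1.** *Let $Y$ and $X$ be finite $C_2$-spectra. Let $f\colon\mathbf H\wedge Y\to\mathbf H\wedge X$ be a module map that is an underlying equivalence. Then $H_*\Phi Y$ and $H_*\Phi X$ have the same total dimension. If they have the same Poincaré polynomial, then $f$ is an equivalence.*

*Proof.* The natural map $(\Phi M)[v^{-1}]\to M^{tC_2}$ is an equivalence for $M=\mathbf H$ and for $M=\mathbf H\wedge C_{2+}$. It is therefore an equivalence for every compact module. The cofibre of $f$ is compact and has zero Tate spectrum. So
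$$\pi_*\Phi f\colon H_*(\Phi Y)[v]\longrightarrow H_*(\Phi X)[v]$$
becomes an isomorphism after inverting $v$. Hence it is injective and the ranks agree.

If the Poincaré polynomials agree, this is in each degree an injection between vector spaces of the same finite dimension. Then both $\Phi f$ and $f^e$ are equivalences. ∎

Call a class in $H_m(X^e)$ **liftable** if it is the restriction of a class in $\mathbf H_Z(X)$ for some $Z\in RO(C_2)$ of dimension $m$. The liftable classes of degree $m$ form a subspace, since multiplication by powers of $u_\sigma$ moves any two lifts into a common degree.

For finite $X$, define
$$\delta(X)=\#\{\text{trivial summands of the }\mathbb F_2[C_2]\text{-module }H_*X^e\}-\dim H_*\Phi X .$$
This is additive on wedges. Part (a) of the next lemma is essentially the characterization of Galois-maximal spaces in [dSFO].

**Lemma 2.** *Let $X$ be a finite $C_2$-spectrum.*

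*(a) We have $\delta(X)\ge0$, with equality if and only if $X$ is free.*

*(b) If every homogeneous invariant class in $H_*X^e$ is liftable, then $X$ is free.*

*Proof.* (a) We use the structure theorem of C. May [M], in the module form of Dugger–Hazel–May [DHM]. It says that every compact $\mathbf H$-module is a finite wedge of $RO(C_2)$-suspensions of $\mathbf H$, of $\mathbf H\wedge S(m\sigma)_+$, and of cofibres of $u_\sigma^m$, with $m\ge1$.

The cofibres do not occur in $\mathbf H\wedge X$, because $\pi_*\Phi(\mathbf H\wedge X)$ has no $v$-torsion. Suspensions of $\mathbf H$ and of $\mathbf H\wedge S(\sigma)_+=\mathbf H\wedge C_{2+}$ contribute $0$ to $\delta$. Each summand $\mathbf H\wedge S(m\sigma)_+$ with $m\ge2$ contributes $2$. So $\delta\geq 0$, and $\delta=0$ implies freeness. Conversely, a basis for a finite free $X$ is finite, and it gives $\delta(X)=0$.

(b) Every finite-dimensional $\mathbb F_2[C_2]$-module is a permutation module. Choose a homogeneous permutation basis of $H_*X^e$. Lift each fixed basis element to a map from a representation sphere. By adjunction, realize each free orbit by a map from some $C_{2+}\wedge S^m$.

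This gives an underlying equivalence $\mathbf H\wedge F\to\mathbf H\wedge X$, with $F$ a finite wedge of the form (1). By Lemma 1, $\delta(X)=\delta(F)=0$. ∎

## 4. Proof of Theorem C

Assume first that $V$ is finite-dimensional. Write $d=r+s$ and $n=a+b$.

### Weight two

The following filtration is the one used by Wilson [W]. Our ordering of the summands of $V$ makes it split for every $W$. The lemma does not assume $r>0$.

**Lemma 3.** *For $0\le j<d$ there is a class $e_j\in\mathbf H_{W_j}(D_2^{V_j}S^W)$ restricting to the generator of the underlying homology in degree $2n+j$.*

*Proof.* Let $\tau$ be the tautological line bundle over the real projective space $P(V)$. By (F3), $D_2^VS^W$ is the Thom spectrum of $W+W\otimes\tau$.

Filter by the subspaces $P(V_j)$. The complement $P(V_j)\smallsetminus P(V_{j-1})$ is the representation $\operatorname{Hom}(L_j,V_{j-1})$, over which $\tau$ is constant with fibre $L_j$. So the $j$th filtration quotient is $S^{W_j}$.

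Suppose inductively that $\mathbf H\wedge D_2^{V_{j-1}}S^W\simeq\bigvee_{i<j}\mathbf H\wedge S^{W_i}$. The next attaching map has components in $\pi_{W_j-W_i-1}\mathbf H$. By (2), this degree has dimension $j-i-1\ge0$ and fixed dimension $c_j-c_i-1\ge-1$.

By (F5), the only nonzero elements in such degrees are the powers $u_\sigma^h$ with $h\geq0$, and these are detected by restriction. The underlying attaching map is zero, since by the Thom isomorphism the underlying homology of $D_2^{V_j}S^W$ has dimension $j+1$. So the attaching map vanishes, and the top cell provides $e_j$. ∎

### Construction of the basis

Let $P$ be an $E_V$-algebra and $y\in\mathbf H_W(P)$. By (F1) there is a composite
$$\mathbf H\wedge D_2^{V_j}S^W\longrightarrow\mathbf H\wedge D_2^VP\longrightarrow\mathbf H\wedge P.\tag{4}$$
The image of $e_j$ has degree $W_j$. It restricts to $Q_j$ of the restriction of $y$, by the definition of $Q_j$.

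Take $P=\mathbb P^VS^W$, and let $x_\emptyset$ be the generator in weight one. Given $x_I$, apply (4) for the pair $(W_I,V_I)$ to define $x_{(I,j)}$. Then $x_I$ has degree $W_I$ and weight $2^{|I|}$, and it restricts to $Q_Ix$.

Two distinct points of $V^{C_2}$ give an equivariant product on $P$. For each finite set $\mathcal S$ of indices, multiply the $x_I$ with $I\in\mathcal S$, in some chosen order and bracketing. We obtain module maps
$$f_k\colon\mathbf H\wedge F_k\to\mathbf H\wedge D_k^VS^W,$$
where $F_k$ is the finite wedge of spheres in Theorem C. By (F6), each $f_k$ is an underlying equivalence.

The spectrum $D_k^VS^W$ is finite. By Lemma 1, it remains to show that
$$\sum_{k,m}\dim H_m(\Phi D_k^VS^W)\,z^kt^m=\prod_I\left(1+z^{2^{|I|}}t^{\dim W_I^{C_2}}\right).\tag{5}$$

### The fixed-point count

An invariant configuration consists of fixed points and free orbits. Therefore
$$B_k(V)^{C_2}=\coprod_{i+2j=k}B_i(\mathbb R^r)\times B_j(M),\qquad M=(V\smallsetminus V^{C_2})/C_2\cong\mathbb R^{r+1}\times\mathbb{RP}^{s-1},$$
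where $M$ is empty if $s=0$. The fixed bundle has virtual rank $ia+jn$ on the piece indexed by $(i,j)$. By (F3), (F7) and the mod $2$ Thom isomorphism, the left side of (5) is
$$\Psi(W,V;z):=\Theta_r(a;z)\prod_{i=0}^{s-1}\Theta_{d-i}(n+i;z^2).$$
We use this formula to define $\Psi$ for all finite $r,s\geq 0$.

**Lemma 4.** *For $L\in\{1,\sigma\}$, put $W^L=W+L\otimes(W+V)$. Then*
$$\Psi(W,V+L;z)=\Psi(W,V;z)\,\Psi(W^L,V+L;z^2).$$

*Proof.* In both cases $\dim W^L=2n+d$. Put
$$E=\prod_{i=0}^{s-1}\Theta_{d+1-i}(2n+d+i;z^4).$$
By (3), replacing $d$ by $d+1$ in the product $\prod_{i<s}\Theta_{d-i}(n+i;z^2)$ multiplies that product by $E$.

If $L=1$, the quotient $\Psi(W,V+L;z)/\Psi(W,V;z)$ is therefore $\Theta_{r+1}(2a+r;z^2)\,E$. Since $W^L$ has fixed dimension $2a+r$, this equals $\Psi(W^L,V+1;z^2)$.

If $L=\sigma$, there is a new factor with $i=s$. Using (3) again, the quotient is
$$\Theta_{r+1}(n+s;z^2)\,E=\Theta_r(n+s;z^2)\,\Theta_{r+1}(2n+d+s;z^4)\,E.$$
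Since $W^L$ has fixed dimension $n+s$, this equals $\Psi(W^L,V+\sigma;z^2)$. ∎

Applying Lemma 4 along the flag $V_{-1}\subset V_0\subset\dots\subset V_{d-1}=V$ gives
$$\Psi(W,V;z)=(1+zt^a)\prod_{j=0}^{d-1}\Psi(W_j,V_j;z^2).$$
Iterate this identity. Since $\Psi\equiv1$ modulo $z$, the iteration converges $z$-adically and yields (5). This proves Theorem C for finite-dimensional $V$.

If $V$ is infinite-dimensional, then $V=\bigcup_jV_j$. The recursion for $(W,V_j)$ is the part of the recursion for $(W,V)$ with $i_1\le j$. Choose the classes of Lemma 3, the two points defining the product, and the orders and bracketings once and for all. The equivalences for the $V_j$ with $j$ large are then compatible, and passing to the colimit proves the theorem. ∎

## 5. Proof of Theorem B

For a wedge of several cells we must also lift Lie brackets. Write $\bar y$ for the conjugate of $y$ under $C_2$. In this section "homogeneous" refers to both weight and degree.

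### Invariants of free restricted Lie algebras

The next lemma uses Lazard elimination, a standard method for cyclic group actions on free Lie algebras; compare Bryant–Stöhr [BS].

**Lemma 5.** *Let $\mathfrak L$ be the free restricted Lie algebra over $\mathbb F_2$ on a finite graded $C_2$-set $Y_0$ of weight one. Let $\Lambda$ be a homogeneous restricted Lie subalgebra containing $Y_0^{C_2}$ and all $y+\bar y$ with $y\in\mathfrak L$. Then $\Lambda\supseteq\mathfrak L^{C_2}$.*

*Proof.* First, for homogeneous $y$,
$$[y,\bar y]=\xi(y+\bar y)+(\xi y+\overline{\xi y})\in\Lambda .\tag{6}$$

Write $\mathfrak L(Y)$ for the free restricted Lie algebra on $Y$. For $x\in Y$ we have
$$\mathfrak L(Y)=\mathbb F_2x\oplus\mathfrak L(Y'),\qquad Y'=\{\xi x\}\cup\{y,\ [x,y]:y\in Y\smallsetminus\{x\}\},\tag{7}$$
where $Y'$ is a free generating set. To see this, recall that Lazard elimination gives
$$\mathfrak L(Y)=\mathfrak L(x)\oplus\mathfrak L\big(\operatorname{ad}_x^iy:\ i\ge0,\ y\ne x\big).$$
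Apply the same decomposition to the abstract free algebra on $Y'$ and its generator $\xi x$. Since $\operatorname{ad}_{\xi x}=\operatorname{ad}_x^2$, comparing the two decompositions gives (7).

Fix a weight $w$. Call $Y\subset\mathfrak L$ *admissible* if it is a finite $C_2$-stable set of homogeneous elements, it freely generates a restricted subalgebra, and $Y^{C_2}\subset\Lambda$. We show that for admissible $Y$, every invariant of $\mathfrak L(Y)$ of weight at most $w$ lies in $\Lambda$. This suffices, as $Y_0$ is admissible.

We use induction on the dimension of the part of $\mathfrak L(Y)$ of weight at most $w$. Discard the generators of weight greater than $w$. If none remain, there is nothing to prove.

*Case 1: some $x\in Y$ is fixed.* Then $Y'$ in (7) is $C_2$-stable. Its fixed elements are $\xi x$ and the $y$ and $[x,y]$ with $y$ fixed. So $Y'$ is admissible, and (7) is a decomposition of $C_2$-modules. Since $x\in\Lambda$, the induction hypothesis applies.

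*Case 2: $C_2$ acts freely on $Y$.* Choose $x\in Y$, and apply (7) first to $x$ and then to $\bar x$. This gives $\mathfrak L(Y)=\mathbb F_2\{x,\bar x\}\oplus\mathfrak L(Y'')$, where $Y''$ consists of
$$\xi x,\quad\xi\bar x,\quad[x,\bar x],\quad[\bar x,\xi x],\quad[x,\xi\bar x]$$
and, for each $y\in Y\smallsetminus\{x,\bar x\}$,
$$y,\quad[x,y],\quad[\bar x,y],\quad c(y):=[\bar x,[x,y]].$$
The Jacobi identity gives $\overline{c(y)}=c(\bar y)+[[x,\bar x],\bar y]$.

Choose one $y$ in each orbit, and replace the generator $c(\bar y)$ by $\overline{c(y)}$. This adds to $c(\bar y)$ a bracket of two generators that are left unchanged. So the result is again a free generating set of $\mathfrak L(Y'')$. It is $C_2$-stable, and its only fixed element is $[x,\bar x]$. By (6) it is admissible. The invariants of $\mathbb F_2\{x,\bar x\}$ are spanned by $x+\bar x\in\Lambda$, so the induction hypothesis applies again. ∎

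### The case $V\supseteq\rho$

First let $F$ be a finite wedge of the form (1). Put $P=\mathbb P^VF$ and $A=H_*(P^e)$.

Conjugation on $A$ commutes with the product, the bracket and the $Q_j$. Indeed, the structure maps of $P$ are equivariant. Moreover $C_2$ acts trivially on the underlying homology of $\operatorname{Conf}_2(V)$ and of $D_2^VS^m$, since these have dimension at most one in each degree.

Let $\Lambda\subseteq A$ be the span of the homogeneous liftable classes. It contains $1$ and the generators of the non-induced spheres of $F$. It also has the following properties.

1. It contains every $y+\bar y$, which is the restriction of a transfer.
2. It is closed under products, since $V^{C_2}\ne0$.
3. It is closed under every $Q_j$ with $j<\dim V$, by (4).
4. It is closed under brackets. The stable boundary map $S^{V-1}\to S(V)_+\simeq\operatorname{Conf}_2(V)_+$ restricts to the fundamental class. It therefore gives an equivariant map $S^{V-1}\wedge P\wedge P\to P$ inducing the bracket.
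5. It contains $y\bar y$ for every homogeneous $y$. A configuration $(q,-q)$ with $0\ne q\in\sigma\subset V$ gives a map $N_e^{C_2}(P^e)\to D_2^VP\to P$. If $y$ has degree $m$, the composite
$$S^{m\rho}\xrightarrow{N(y)}N_e^{C_2}(\mathbf H^e\wedge P^e)\longrightarrow\mathbf H\wedge P$$
restricts to $y\bar y$.

Let $\mathfrak L\subset A$ be as in (F6). By properties 1, 3 and 4, Lemma 5 applies to $\Lambda\cap\mathfrak L$. Hence $\mathfrak L^{C_2}\subseteq\Lambda$.

Choose a homogeneous permutation basis $\mathcal B$ of $\mathfrak L$. Then $C_2$ permutes the polynomial generators $Q_I\lambda$ of $A$. The fixed generators are those with $\lambda$ fixed, and they lie in $\Lambda$ by property 3.

The space $A^{C_2}$ is spanned by elements $y+\bar y$ and by fixed monomials. A fixed monomial is a product of fixed generators and elements $y\bar y$. By properties 1, 2 and 5, we get $A^{C_2}\subseteq\Lambda$. Lemma 2(b) now shows that each finite spectrum $D_k^VF$ is free.

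For an arbitrary wedge $F$, split $D_k^VF$ according to how many times each wedge summand of $F$ is used. Each piece is one of the finitely many pieces of $D_k^VF'$, for some finite subwedge $F'$. Since $\delta$ is additive and nonnegative, and $\delta(D_k^VF')=0$, each piece is free by Lemma 2(a). Hence $D_k^VF$ is free.

### The remaining $V$

For $V=0$ we have $D_k^VX=0$ when $k\ge2$. For the one-dimensional representations,
$$D_k^{\mathbb R}X\simeq X^{\wedge k},\qquad D^\sigma_{2j+\epsilon}X\simeq(N_e^{C_2}X^e)^{\wedge j}\wedge X^{\wedge\epsilon}\quad(\epsilon=0,1).$$
So these cases follow from Hill's theorem.

Every remaining $V$ is $d\sigma$ or $\mathbb R^d$ with $d\ge2$. If $V=d\sigma$, the mixed summand of $D_2^V(S^0\vee S^0)$ is $S(d\sigma)_+$. If $V=\mathbb R^d$, the off-diagonal part of $C_2\times C_2$ contributes a summand $S(d\sigma)_+$ to $D_2^V(C_{2+})$. In both cases $\delta>0$, so the extended power is not free. ∎

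## 6. Proof of Theorem A(1)

**Lemma 6.** *If $K$ is small and $W\in RO(K)$, then the $K$-spectrum $D_kS^W$ is free.*

*Proof.* First suppose $p\nmid|K|$. An element $g\in K$ acts on $S^W$ with degree $\det W(g)$. So it acts on the underlying mod $p$ homology of $D_kS^W$ by $(\det W(g))^k$. Hence $K$ acts trivially on the underlying homology of $Y=S^{-kW}\wedge D_kS^W$.

Transfer a homogeneous basis of that homology to $K$. The transferred classes restrict to $|K|$ times the original ones. By (F4), they form a basis of $\mathbf H\wedge Y$.

Otherwise $p=2$ and a Sylow subgroup $Q$ has order $2$. Since $[K:Q]$ is odd, the sign of the regular permutation action is a homomorphism $\pi\colon K\to C_2$ that restricts to an isomorphism on $Q$. Choose $W'\in RO(C_2)$ with $(\pi^*W')|_Q=W|_Q$.

Transfer the generator of $\pi_0^Q(\mathbf H\wedge S^{W-\pi^*W'})=\mathbb F_2$ to $K$. Its underlying class is $[K:Q]\ne0$, so its restriction to $Q$ is again the generator. By (F4), $\mathbf H\wedge S^W\simeq\mathbf H\wedge S^{\pi^*W'}$. By (F1), we may assume $W=\pi^*W'$.

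The map $\pi^*E_{C_2}\Sigma_k\to E_K\Sigma_k$ is a $(Q\times\Sigma_k)$-equivalence. By (F4), the induced map $\pi^*D_kS^{W'}\to D_kS^W$ is an equivalence after smashing with $\mathbf H$. The $C_2$-spectrum $D_kS^{W'}$ is free by Theorem C. Inflating its basis and changing base along the ring map $\pi^*\mathbf H\to\mathbf H$ proves the lemma. ∎

Now write $F$ as the Thom spectrum of a virtual bundle $(W_t)_{t\in T}$ over the $G$-set $T=\coprod_iG/K_i$. The free commutative ring functor takes indexed wedges to indexed smash products [HHR, Appendices A and B]. In weight $k$ this says
$$D_kF\simeq\bigvee_{[\mu]}G_+\wedge_{G_\mu}\ \bigwedge_{[t]}N_{G_\mu\cap G_t}^{G_\mu}D_{\mu(t)}\big(S^{W_t}\big).$$
Here $\mu$ runs over representatives of the $G$-orbits of functions $T\to\mathbb N$ with sum $k$. For each $\mu$, the element $t$ runs over representatives of the $G_\mu$-orbits in the finite support of $\mu$.

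Each group $G_\mu\cap G_t$ is subconjugate to some $K_i$, so it is small. By Lemma 6 and Hill's theorem, the right side is free. ∎

## 7. Proof of Theorem A(2)

Fix $i$. Let $Q$ be a Sylow $p$-subgroup of $K_i$, and let $W=W_i|_Q$. Since $S^W$ is a retract of $F|_Q$, (F1) shows that the $Q$-spectrum $D_pS^W$ is $\mathbf H$-projective. We assume $Q\ne1$ and prove $|Q|=2$. To do so we find a sphere summand and compute its fixed dimensions.

### Setup

Let $\Pi$ be the reduced permutation representation of $\Sigma_p$. By (F3),
$$T(W):=S^{-W}\wedge D_pS^W$$
is the Thom spectrum of $W\otimes\Pi$ over $B_Q\Sigma_p$. It is projective. Let $\Gamma\subseteq\Sigma_p$ be cyclic of order $p$, and let $T_\Gamma(W)$ be the corresponding Thom spectrum over $B_Q\Gamma$. By transfer, $T_\Gamma(W)\to T(W)$ is injective on underlying cohomology.

Write $\rho_Q$ for the regular representation. Choose a nonzero actual representation $Y$ with $W':=W+Y=2c\rho_Q$ for some $c\ge1$. Put
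$$N=\frac{(p-1)\dim W'}{p},\qquad m=pN+2p-3 .$$
The integer $N$ is even. For every subgroup $C\le Q$ of order $p$ and every homomorphism $\varphi\colon C\to\Sigma_p$,
$$W'\otimes\varphi^*\Pi\cong N\rho_C.\tag{8}$$

The representation $W'\otimes\Pi$ of $Q\times\Sigma_p$ is a sum of two copies of a representation, so it is oriented. Let $U$ be its Borel Thom class, of degree $pN$. Let $\omega$ generate $H^{2p-3}(\Sigma_p)\cong\mathbb F_p$.

The group $\Gamma$ acts freely on $S(Y\otimes\Pi)$. So there is a cofibre sequence
$$J\longrightarrow T_\Gamma(W)\longrightarrow T_\Gamma(W'),\tag{9}$$
where $J$ is the Thom spectrum of $W\otimes\Pi$ over the closed $Q$-manifold $S(Y\otimes\Pi)/\Gamma$. The underlying cells of $J$ have dimension less than $pN$.

By transfer, the fibre of $\iota\colon T(W)\to T(W')$ also has underlying homology only in degrees less than $pN$. Since $m>pN$, we obtain
$$\iota_*\colon H_m(T(W)^e)\xrightarrow{\ \cong\ }H_m(T(W')^e)\cong\mathbb F_p.\tag{10}$$

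### Step 1: a sphere summand

The identity of $\mathbf H\wedge T(W)$ factors through a wedge of modules $\mathbf H\wedge Q_+\wedge_KS^Z$. For at least one of these modules, the composite through it is nonzero on $H_m(T(W)^e)=\mathbb F_p$.

For that module, $\dim Z=m$, and we have $Q$-equivariant maps $\mathbb F_p\to\mathbb F_p[Q/K]\to\mathbb F_p$ with nonzero composite. Any such composite is a multiple of $[Q:K]$. Hence $K=Q$.

So there are $Z\in RO(Q)$ of dimension $m$ and $Q$-maps
$$\alpha\colon S^Z\to\mathbf H\wedge T(W),\qquad\gamma\colon T(W)\to\mathbf H\wedge S^Z,$$
both with nonzero underlying class.

Fix $C\le Q$ of order $p$ and restrict everything to $C$. We show that $\dim Z^C=N$.

### Step 2: $\dim Z^C\ge N$

Let $\mathbf H^h$ be the Borel completion of $\mathbf H$. The Borel class $U\omega$ is a map $T(W')\to\Sigma^m\mathbf H^h$. Pairing it with $\iota\alpha$ gives a module map $\mathbf H^h\wedge S^Z\to\Sigma^m\mathbf H^h$.

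By (10), this is an underlying equivalence. Both sides are Borel complete, so it is an equivalence. Since $\Phi^C\mathbf H^h=\mathbf H^{tC}\ne0$, the map
$$\Phi^C(\iota\alpha)\colon S^{\dim Z^C}\longrightarrow\Phi^C\mathbf H\wedge\Phi^CT(W')$$
is not null. Its target is $N$-connective, by (8) and (F3). Hence $\dim Z^C\ge N$.

### Step 3: $\dim Z^C\le N$

Suppose $\dim Z^C>N$. By isotropy separation, $\pi_0^C$ vanishes on a $C$-spectrum whose underlying spectrum and geometric fixed points are both $1$-connective. Therefore
$$[S^{Z'},\mathbf H\wedge S^Z]^C=0\quad\text{whenever }\dim Z'\le pN\text{ and }\dim (Z')^C\le N.\tag{11}$$

The $C$-fixed set of $S(Y\otimes\Pi)/\Gamma$ is the disjoint union, over homomorphisms $\varphi\colon C\to\Gamma$, of the manifolds $S((Y\otimes\varphi^*\Pi)^C)/\Gamma$. Over the piece indexed by $\varphi$, the bundle defining $J$ has fibre $W\otimes\varphi^*\Pi$.

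An equivariant triangulation therefore gives a finite filtration of $J$. By (8), its quotients are spheres $S^{Z'}$ as in (11) and induced cells $C_+\wedge S^j$ with $j<pN$. So $[J,\mathbf H\wedge S^Z]^C=0$. By (9), the pullback of $\gamma$ to $T_\Gamma(W)$ extends to a map
$$\gamma'\colon T_\Gamma(W')\to\mathbf H\wedge S^Z.$$

The underlying class of $\gamma'$ is nonzero. After choosing an $\mathbb F_p$-orientation of $Z$, its image in Borel cohomology is therefore $U\eta$, where
$$\eta\in H^{2p-3}(C\times\Gamma),\qquad\eta|_\Gamma\ne0 .$$

Each $\varphi\colon C\to\Gamma$ determines a fixed point of $B_C\Gamma$. By (8), the Thom spectrum over that point is $S^{N\rho_C}$, and $\gamma'$ vanishes on it by (11). So $\eta$ restricts to zero on the graph of every $\varphi$. We show that this is impossible.

Let $x\in H^1(\Gamma)$ and $x'\in H^1(C)$ be generators, with Bocksteins $y$ and $y'$. The restrictions to the graphs are given by $x\mapsto jx'$ and $y\mapsto jy'$, for $j\in\mathbb F_p$.

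* If $p=2$, then $\eta=x+\epsilon x'$ for some $\epsilon\in\mathbb F_2$. This cannot vanish for both values of $j$.
* If $p$ is odd, then $\eta=xA(y,y')+x'B(y,y')$, where $A$ and $B$ are homogeneous polynomials of degree $p-2$ and $A(1,0)\ne0$. The polynomial $yA(y,1)+B(y,1)$ then has degree exactly $p-1$, yet it vanishes at all $p$ elements of $\mathbb F_p$.

This contradiction gives $\dim Z^C=N$.

### Step 4: parity

For every $C\le Q$ of order $p$, the integer
$$\dim Z-\dim Z^C=(p-1)N+2p-3$$
is odd. For odd $p$ this is impossible, because the nontrivial irreducible real representations of $C$ have dimension two.

So $p=2$, and the homomorphism $\det Z\colon Q\to\{\pm1\}$ takes the value $-1$ on every involution. Its kernel is a $2$-group without involutions, and so is trivial. Hence $|Q|=2$. ∎
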